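# Graph powers at most double mim-width: a proof from one inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jaffke, Kwon, Strømme and Telle proved that $\operatorname{mimw}(G^k)\le 2\operatorname{mimw}(G)$ for every graph $G$ and every $k\ge1$. We give a proof that uses the triangle inequality once and needs no auxiliary results. The same argument gives a stronger statement, in which all radii $k$ are handled simultaneously.

## 1. The theorem and its background

Graphs are finite, simple and undirected, and need not be connected. Distances are always measured in $G$. The power $G^k$ has vertex set $V(G)$, and two distinct vertices are adjacent in it when their distance is at most $k$.

A *cut* is a partition $(A,B)$ of $V(G)$. Pairs $x_iy_i$, with $x_i\in A$ and $y_i\in B$, form an *induced matching across the cut* if

$$x_iy_j\in E(G)\iff i=j .$$

This condition already forces the ends to be distinct: if $x_i=x_j$ or $y_i=y_j$, then $x_iy_j$ is an edge, so $i=j$. It is therefore the usual notion of an induced matching in the bipartite graph of crossing edges. Let $\operatorname{mim}_G(A,B)$ be the largest size of such a matching.

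A *decomposition tree* is a subcubic tree whose leaves are the vertices of $G$. Each of its edges splits the leaves into a cut, and its *width* is the largest value of $\operatorname{mim}_G$ on these cuts. The *mim-width* $\operatorname{mimw}(G)$, introduced by Vatshelle [6], is the least width of a decomposition tree. *Linear mim-width* is defined in the same way, allowing only caterpillars.

**Theorem 1** (Jaffke, Kwon, Strømme and Telle [4, 5]). *For every graph $G$, every integer $k\ge1$ and every cut $(A,B)$,*

$$\operatorname{mim}_{G^k}(A,B)\le 2\operatorname{mim}_G(A,B).$$

The graphs $G$ and $G^k$ have the same decomposition trees. So a tree of width $w$ for $G$ has width at most $2w$ for $G^k$. In particular $\operatorname{mimw}(G^k)\le2\operatorname{mimw}(G)$, and likewise for linear mim-width.

This is the main result of [4]. It yields the algorithms given there for distance versions of domination and vertex partitioning problems, and it is used in the meta-theorem of Bergougnoux, Dreier and Jaffke [2]. Høgemo [3] showed that the factor 2 is attained for the linear mim-width of squares of trees.

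**The known proof.** The only earlier proof I know is that of Jaffke, Kwon, Strømme and Telle; both [2] and [3] cite it. In the arXiv version of [4], it replaces each matching edge of $G^k$ by a shortest path in $G$ and chooses a crossing edge on each path. It then proves four facts.

1. The paths are pairwise vertex-disjoint.
2. If two chosen edges conflict, the lengths of two particular subpaths add up to exactly $k$.
3. In that case both paths have length exactly $k$.
4. In that case the positions of the two edges on their paths differ by one.

Facts 1–3 each take a separate argument by contradiction, adding and comparing bounds on four subpath lengths. Fact 4 follows from facts 2 and 3, and a split by parity finishes the proof.

**What is new.** We keep the paths, the crossing edges and the split by parity, all of which are due to [4]. We replace the four facts by one observation with a one-line proof:

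> If all the paths are numbered from their ends in $A$, then an edge between two different paths joins vertices with the same number.

The argument also gives Theorem 3 below, a strengthening of Theorem 1 that I have not seen elsewhere.

## 2. The proof

**Proof of Theorem 1.** Let $a_1b_1,\dots,a_mb_m$ be an induced matching of $G^k$ across the cut, with $a_i\in A$ and $b_i\in B$. For each $i$, take a path $P_i=p_i(0),p_i(1),\dots,p_i(\ell_i)$ in $G$ from $a_i$ to $b_i$, of length $\ell_i\le k$. We claim that

$$\text{if } i\ne j \text{ and } p_i(s)\,p_j(t)\in E(G), \text{ then } s=t. \tag{$*$}$$

Otherwise we may assume $s<t$, by symmetry. Following $P_i$, then this edge, then $P_j$ gives

$$\operatorname{dist}(a_i,b_j)\le s+1+(\ell_j-t)\le \ell_j\le k,$$

although $a_ib_j$ is not an edge of $G^k$. This proves $(*)$.

Each $P_i$ has an edge from some $x_i=p_i(t_i)\in A$ to $y_i=p_i(t_i+1)\in B$. By $(*)$, an edge $x_iy_j$ with $i\ne j$ forces $t_i=t_j+1$. So the edges $x_iy_i$ with $t_i$ even form an induced matching of $G$ across the cut, and so do those with $t_i$ odd. Hence $m\le2\operatorname{mim}_G(A,B)$. ∎

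This completes the proof of the theorem. The remaining sections are not needed for it.

## 3. Comparison and sharpness

The original proof fixes the crossing edges first and measures each of them from both ends of its path. This produces four unknown lengths per pair of paths, and two different reroutings to compare.

Statement $(*)$ ignores the cut and concerns arbitrary vertices of the paths. It is therefore symmetric in the two paths, and one rerouting covers both cases. The paths need not be shortest, their exact lengths are never determined, and no disjointness argument is required.

The following example shows that the two parity classes cannot be merged, for any $k\ge2$. Take two disjoint paths $p_0\dots p_k$ and $q_0\dots q_k$, and add the edge $p_1q_1$, which is of the kind that $(*)$ permits. Let $A=\{p_0,q_0,q_1\}$, and let $B$ consist of the other vertices.

The crossing edges form the path $p_0p_1q_1q_2$, so $\operatorname{mim}_G(A,B)=1$. On the other hand, $\operatorname{dist}(p_0,q_k)=\operatorname{dist}(q_0,p_k)=k+1$, so $p_0p_k$ and $q_0q_k$ form an induced matching of $G^k$ across the cut. Taking $w$ disjoint copies gives equality in Theorem 1 for every value $w$ of $\operatorname{mim}_G(A,B)$.

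## 4. All radii at once

In Section 2 we used $k$ only to know that $\operatorname{dist}(a_i,b_j)>\ell_j$ for $i\ne j$. So the same proof gives the following.

**Proposition 2.** *Let $(A,B)$ be a cut of $G$. Let $a_1,\dots,a_m\in A$ and $b_1,\dots,b_m\in B$ satisfy $\operatorname{dist}(a_j,b_j)<\infty$ for all $j$, and*

$$\operatorname{dist}(a_i,b_j)>\operatorname{dist}(a_j,b_j)\qquad\text{for all } i\ne j.$$

*Then $m\le2\operatorname{mim}_G(A,B)$.*

*Proof.* Let $P_j$ be a shortest path from $a_j$ to $b_j$, so that $\ell_j=\operatorname{dist}(a_j,b_j)$. A failure of $(*)$ gives $\operatorname{dist}(a_i,b_j)\le\ell_j$ for some $i\ne j$, exactly as before, which contradicts the hypothesis. The last paragraph of the proof of Theorem 1 then applies unchanged. ∎

For $S\subseteq V(G)$, write $\operatorname{dist}(S,v)=\min_{a\in S}\operatorname{dist}(a,v)$, with $\min\emptyset=\infty$.

**Theorem 3.** *For every cut $(A,B)$ of $G$ and every $S\subseteq A$, there is a set $R\subseteq S$ with $|R|\le2\operatorname{mim}_G(A,B)$ such that*

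$$\operatorname{dist}(R,b)=\operatorname{dist}(S,b)\qquad\text{for all } b\in B.$$

*Proof.* Let $R=\{a_1,\dots,a_m\}$ be an inclusion-minimal subset of $S$ satisfying these equalities. By minimality, for each $j$ there is a vertex $b_j\in B$ with

$$\operatorname{dist}(R\setminus\{a_j\},b_j)>\operatorname{dist}(R,b_j).$$

Thus $\operatorname{dist}(a_j,b_j)$ is finite, and it is smaller than $\operatorname{dist}(a_i,b_j)$ for every $i\ne j$. Proposition 2 gives the bound on $m$. ∎

Theorem 3 contains Theorem 1: if $S$ is the set of ends in $A$ of an induced matching of $G^k$ across the cut, then $R$ must be all of $S$.

Theorem 3 is a metric version of a lemma of Belmonte and Vatshelle [1], whose minimal-subset argument we have borrowed. Their lemma says that every $S\subseteq A$ has a subset of size at most $\operatorname{mim}_G(A,B)$ with the same neighbourhood in $B$. Combined with Theorem 1, it gives for each $k$ a subset of size at most $2\operatorname{mim}_G(A,B)$ with the same distance-$k$ neighbourhood in $B$, but that subset may depend on $k$. Theorem 3 gives a single subset, with the same size bound, that works for every $k$.
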